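\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem*{thmmain}{Theorem \ref{thm:main}}
\newtheorem*{cortwo}{Corollary \ref{cor:two}}
\newtheorem*{thmfiber}{Theorem \ref{thm:fiber}}
\newtheorem*{corpoly}{Corollary \ref{cor:poly}}
\newtheorem*{thmfree}{Theorem \ref{thm:free}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Der}{Der}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\bb}{b^{(2)}}
\numberwithin{equation}{section}

\title{Incoherence and fibering of Lie algebras\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

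\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a finitely generated, residually finite-dimensional Lie algebra over an infinite field of characteristic $p$. We show that if the second $L^2$-Betti number of $L$ is positive, then its $p$-envelope and its enveloping algebra are incoherent. In dimension two this characterizes coherence of the enveloping algebra. We also show that $L^2$-Betti numbers determine virtual fibering of the $p$-envelope in every degree. Kochloukova conjectured that free-by-free Lie algebras are incoherent. We prove the corresponding statements for enveloping algebras over every field and for $p$-envelopes. We obtain the conjecture as originally stated only for generic actions.
\end{abstract}

\section{Introduction}

The property studied in this paper is the following.

\begin{definition}
A Lie algebra is \emph{coherent} if its finitely generated subalgebras are all finitely presented. The same definition applies to restricted Lie algebras and their restricted subalgebras. A ring is \emph{coherent} if its finitely generated left ideals are all finitely presented.
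\end{definition}

A Lie algebra $L$ over a field $k$ has an enveloping algebra $U(L)$. In characteristic $p>0$ it also has a \emph{$p$-envelope} $L_p$, the restricted Lie subalgebra of $U(L)$ generated by $L$. Each of $L$, $L_p$ and $U(L)$ poses a coherence problem. Roos and Passman--Small showed that a direct sum of two non-abelian free Lie algebras is incoherent (see \cite{Ko}), and Kochloukova has proposed that the same is true of semidirect sums.

\begin{conj}[\cite{Ko}]\label{conj}
Let $L=H\rtimes F$, where $H$ and $F$ are finitely generated non-abelian free Lie algebras over an infinite field. Then $L$ is incoherent.
\end{conj}

She proves this when $L$ is graded and there are basis elements of $H$ and of $F$ of equal degree, the first of which survives in $L/[L,L]$. She points out that the main tools available for groups have no counterpart for Lie algebras.

For groups, a conjecture of Wise connects incoherence with a positive second $L^2$-Betti number. Fisher, Linton and S\'anchez-Peralta \cite{FLS} proved that a finitely generated virtually RFRS group of dimension two is coherent exactly when this number vanishes. Lie algebras also have $L^2$-Betti numbers $\bb_i(L)$, defined by means of Cohn's division ring of $U(L)$. Our main theorem shows that they obstruct coherence in positive characteristic. It needs no grading, no splitting, and no assumption on the abelianization. We call $L$ \emph{residually finite-dimensional} if its ideals of finite codimension intersect trivially.

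\begin{thmmain}
Let $L$ be a finitely generated, residually finite-dimensional Lie algebra over an infinite field of characteristic $p>0$. If $\bb_2(L)>0$, then $U(L)$ is incoherent, and $L_p$ has a finitely generated restricted subalgebra which is not of type $\FP_2$.
\end{thmmain}

In dimension two there is no other obstruction.

\begin{cortwo}
Let $L$ be a finitely generated, residually finite-dimensional Lie algebra of cohomological dimension at most $2$ over an infinite field of characteristic $p>0$. The following are equivalent: $\bb_2(L)=0$; the ring $U(L)$ is coherent; every finitely generated restricted subalgebra of $L_p$ is of type $\FP_2$.
\end{cortwo}

The same method gives a counterpart of the fibering theorems of Kielak \cite{Ki} and Fisher \cite{Fi} for RFRS groups. Virtual fibering is defined in Section \ref{sec:fiber}.

\begin{thmfiber}
Let $L\ne0$ be a residually finite-dimensional Lie algebra of type $\FP_n$ over an infinite field of characteristic $p>0$. Then $L_p$ virtually $\FP_n$-fibers if and only if $\bb_i(L)=0$ for all $i\le n$.
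\end{thmfiber}

Kochloukova and Vidussi \cite{KV} found subgroups with exotic finiteness properties in poly-free groups, under a hypothesis on first homology. For $p$-envelopes no such hypothesis is needed.

\begin{corpoly}
Over an infinite field of characteristic $p>0$, suppose that $L$ has a subideal series of length $n$ with finitely generated non-abelian free factors. For $2\le i\le n$, $L_p$ has a restricted subalgebra of type $\FP_{i-1}$ but not $\FP_i$.
\end{corpoly}

For the algebras in Conjecture \ref{conj} we give a direct argument, valid over every field.

\begin{thmfree}
Let $L=H\rtimes F$, where $F$ is non-abelian free, and $H$ is finitely generated and has an ideal of codimension one which is not finitely generated. Then $U(L)$ is incoherent. In characteristic $p>0$, so is $L_p$.
\end{thmfree}

The restricted subalgebras in these theorems need not lie in $L$, so Conjecture \ref{conj} as stated is not fully settled here. Theorem \ref{thm:generic} proves it, with no grading, whenever one explicit matrix is invertible. Over an algebraically closed field this covers a Zariski dense set of actions in each degree at least two.

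Section \ref{sec:betti} sets up $L^2$-Betti numbers and Section \ref{sec:coh} collects facts on coherence. We prove Theorem \ref{thm:main} in Section \ref{sec:main} and the fibering results in Section \ref{sec:fiber}. Section \ref{sec:free} treats free-by-free Lie algebras.

\section{Background on $L^2$-Betti numbers}\label{sec:betti}

In this section and the next, $k$ is any field. Write $U=U(L)$. Modules are left modules, matrices act on the right of row vectors, and an unadorned tensor product is over $k$ with the diagonal action.

The Poincar\'e--Birkhoff--Witt (PBW) filtration gives each non-zero $u\in U$ a degree $\deg u$ and a homogeneous symbol $\sigma(u)$ in the symmetric algebra $S(L)$. A \emph{degree function} on a division ring is the negative of an integer-valued valuation. Thus $\deg xy=\deg x+\deg y$ and $\deg(x+y)\le\max(\deg x,\deg y)$. The degree of a vector or matrix is the largest degree of an entry.

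\begin{theorem}[Cohn \cite{Co}; see also \cite{Li}]
The ring $U$ embeds in a division ring $D$ with a degree function extending that of $U$, such that the fractions $ab^{-1}$ with $a,b\in U$, $b\neq0$, are dense in $D$.
\end{theorem}

\begin{definition}
For a $U$-module $W$ put $\beta_i(W)=\dim_D\Tor_i^U(D,W)$. The \emph{$L^2$-Betti numbers} of $L$ are $\bb_i(L)=\beta_i(k)$.
\end{definition}

\begin{lemma}\label{lem:approx}
Let $T$ be a finite matrix over $D$ and let $N$ be an integer. There are $0\ne b\in U$ and a matrix $T'$ over $U$ with $\deg(T-b^{-1}T')<-N$. The same holds with $T'b^{-1}$ in place of $b^{-1}T'$.
\end{lemma}

\begin{proof}
For non-zero $a,b\in U$, the difference $b^{-1}a-ab^{-1}=b^{-1}[a,b]b^{-1}$ has smaller degree than $ab^{-1}$. By density, for each non-zero $x\in D$ there are therefore $a,c\in U$ with $\deg(cx-a)<\deg(cx)$.

Suppose that $bT=T'+R$ with $T'$ over $U$; we start with $b=1$ and $T'=0$. Choose $a,c$ as above for a non-zero entry $x$ of $R$. Multiply the equation on the left by $c$, and move $a$ from that entry of $cR$ to $cT'$. This lowers the degree of one entry of $b^{-1}R$ and leaves the others unchanged. Finitely many steps suffice. The other side is symmetric.
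\end{proof}

\begin{lemma}\label{lem:pivot}
Let $R\subset U^g$ be a submodule whose span in $D^g$ has dimension $s$. After permuting coordinates, $R$ contains the rows of an $s\times g$ matrix
\[
(\,bI_s+E\mid B\,),\qquad 0\ne b\in U,\quad \deg E<\deg b,\quad \deg B\le\deg b.
\]
\end{lemma}

\begin{proof}
After permuting coordinates, the span has a basis $(I_s\mid B_0)$ with $\deg B_0\le0$. To see this, divide a non-zero vector by an entry of largest degree, apply induction to the subspace on which that coordinate vanishes, and clear the remaining pivot positions of the first vector.

Write $(I_s\mid B_0)=TX$, where the rows of $X$ lie in $R$. By Lemma \ref{lem:approx} we can choose $b,T'$ with $\deg((T-b^{-1}T')X)<0$. Then $T'X$ has the required form.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $D'$ be a division ring with a degree function. Let $\phi\colon U\to M_r(D')$ be a ring homomorphism such that $\deg(w\phi(u))=\deg w+\deg u$ for all $u\in U$ and all rows $w$. Then $\rk_{D'}\phi(X)=r\rk_DX$ for every finite matrix $X$ over $U$.
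\end{lemma}

\begin{proof}
Let $s=\rk_DX$; we may assume that $s>0$. Apply Lemma \ref{lem:pivot} to the row module of $X$. For $w\ne0$ the vector $w\phi(bI_s)$ has larger degree than $w\phi(E)$. So $\phi(bI_s+E)$ is injective, and $\rk\phi(X)\ge rs$.

For the other inequality, let $X_2$ consist of $s$ independent rows of $X$, and write the remaining rows as $X_1=TX_2$. Choose $b,T'$ as in Lemma \ref{lem:approx}, so that
\[
\deg(bX_1-T'X_2)<\deg b-N+\deg X.
\]
The hypothesis gives $\deg\phi(u)=\deg u$. It also shows that $\phi(b)$ is invertible, with inverse of degree $-\deg b$. Hence
\[
\deg\bigl(\phi(X_1)-\phi(bI)^{-1}\phi(T')\phi(X_2)\bigr)<-N+\deg X.
\]
The row space of $\phi(X_2)$ is defined by linear equations, so it is closed. As $N$ is arbitrary, it contains the rows of $\phi(X_1)$.
\end{proof}

Write $\Delta u=\sum u_{(1)}\otimes u_{(2)}$ for the coproduct of $U$, and $u^*$ for the antipode. For elements $e,w$ of any two modules,
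\begin{equation}\label{eq:twist}
ue\otimes w=\sum u_{(1)}\cdot\bigl(e\otimes u_{(2)}^*w\bigr).
\end{equation}
We can write $\Delta u$ as $u\otimes1$ plus terms whose first factor has degree less than $\deg u$, and symmetrically for the second factor. Also $\sigma(u^*)=\pm\sigma(u)$.

For any module $W$, the module $U\otimes W$ is free, with basis $1\otimes w$ as $w$ runs over a basis of $W$. So tensoring with $W$ preserves free resolutions. Right multiplication by $u$ on $U$ induces an endomorphism $\phi_W(u)$ of $D\otimes_U(U\otimes W)$. By \eqref{eq:twist}, in this basis
\begin{equation}\label{eq:leading}
\phi_W(u)=uI+(\text{entries of degree less than }\deg u).
\end{equation}

A module is of type $\FP_i$ if it has a free resolution which is finitely generated in degrees at most $i$. A Lie algebra is of type $\FP_i$ if its trivial module is.

\begin{cor}\label{cor:rank}
\begin{enumerate}
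\item If $W$ is of type $\FP_i$ and $V$ is finite-dimensional, then $\beta_i(W\otimes V)=\beta_i(W)\dim V$.
\item If $H\subset L$ is a subalgebra of type $\FP_i$, then $\beta_i(U\otimes_{U(H)}k)=\bb_i(H)$.
\end{enumerate}
\end{cor}

\begin{proof}
If a free resolution has finite rank $c_i$ in degree $i$, then $\beta_i=c_i-\rk\partial_i-\rk\partial_{i+1}$. The rank of an infinite matrix is the supremum of the ranks of its finite submatrices. Apply Lemma \ref{lem:rank} to $\phi_V$ for the first claim, and to $U(H)\to D$ for the second.
\end{proof}

\begin{lemma}\label{lem:cyclic}
Let $L$ be of type $\FP_i$. Let $M$ be a $U$-module with an endomorphism $z$ which makes it a free $k[z]$-module of finite rank $r>0$. Then $\beta_i(M)$ is finite if and only if $\bb_i(L)=0$.
\end{lemma}

\begin{proof}
Tensoring a free resolution of $k$ with $M$ shows that $T_j=\Tor_j^U(D,M)$ is finitely generated over the principal ideal domain $D[z]$ for $j\le i$. So $T_j$ is the sum of a free $D[z]$-module, of rank $\rho_j$ say, and a module of finite dimension over $D$. There is an exact sequence
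\[
0\to T_i/z^nT_i\to\Tor_i^U(D,M/z^nM)\to\ker(z^n|T_{i-1})\to0.
\]
By Corollary \ref{cor:rank} the middle term has dimension $nr\,\bb_i(L)$. Letting $n$ grow gives $\rho_i=r\,\bb_i(L)$.
\end{proof}

\section{Background on incoherence}\label{sec:coh}

A ring is coherent exactly when its modules of type $\FP_1$ are of type $\FP_2$. Equivalently, finitely generated submodules of free modules are finitely presented.

We recall some standard consequences of the ordinary and restricted PBW theorems \cite[Chapter V]{Ja}. In characteristic $p$, the elements $e^{p^j}$, for $e$ in a basis of $L$ and $j\ge0$, form a basis of $L_p$, and $U$ is the restricted enveloping algebra of $L_p$. Finiteness properties of restricted Lie algebras refer to their restricted enveloping algebras.

Let $K$ be a subalgebra of $L$ or a restricted subalgebra of $L_p$. Then $U$ is free over the associative subalgebra generated by $K$, so induction to $U$ preserves and reflects type $\FP_i$. In particular,
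\[
K\text{ is of type }\FP_i\iff U/UK\text{ is of type }\FP_i.
\]
Moreover $UK$ meets $L$, respectively $L_p$, in $K$. It follows that $K$ is of type $\FP_1$ exactly when it is finitely generated. A finitely presented $K$ is of type $\FP_2$.

\begin{lemma}\label{lem:summand}
Let $Z$ be a direct summand of $Y\oplus P$, where $Y$ is finitely generated and $P$ is free. If $\beta_0(Z)$ is finite, then $Z$ is finitely generated.
\end{lemma}

\begin{proof}
The projection of $Z$ to $P$ spans a finite-dimensional subspace of $D\otimes_UP$, so it lies in a finitely generated free summand $P_0$. Then $Z$ is a retract of $Y\oplus P_0$.
\end{proof}

The next proposition adapts an argument of Jaikin-Zapirain and Linton \cite{JL} for group algebras.

\begin{prop}\label{prop:coherent}
Let $L$ be finitely generated, of cohomological dimension at most $2$, with $\bb_2(L)=0$. Then $U$ is coherent.
\end{prop}

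\begin{proof}
Take a projective resolution $0\to P\to U^g\to U\to k\to0$. By hypothesis $D\otimes_UP$ embeds in $D^g$, so $P$ is finitely generated by Lemma \ref{lem:summand}. Write $P\oplus Q=U^a$, and let $X$ be the matrix of
\[
U^a=P\oplus Q\longrightarrow U^g\oplus Q\subset U^{g+a}.
\]
It has a right inverse over $D$. Lemma \ref{lem:approx} gives $T'$ over $U$ with $XT'=bI+E$ and $\deg E<\deg b$. By \eqref{eq:leading}, $\phi_W(X)$ is injective for every module $W$. Tensoring our resolution with $W$ therefore shows that $W$ has projective dimension at most $2$ and $\Tor_2^U(D,W)=0$.

Let $J$ be a left ideal with an exact sequence $0\to Z\to U^m\to J\to0$. Taking $W=U/J$, we see that $Z$ is projective and $\beta_0(Z)\le m$. So $Z$ is finitely generated by Lemma \ref{lem:summand}.
\end{proof}

\section{Incoherence of $p$-envelopes}\label{sec:main}

In this section and the next, $k$ is infinite of characteristic $p>0$. We first attach a module of linear growth to each linear form on a finite-dimensional quotient of $L$. The form need not vanish on commutators, and this is where the characteristic is used.

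Let $A$ be a finite-dimensional quotient of $L$ and let $0\ne\xi\in A^*$. Choose a basis $a_1,\dots,a_m$ of $A$ with $\xi(a_1)=1$ and $\xi(a_i)=0$ for $i>1$. The operators $(\operatorname{ad}a_i)^{p^j}$, $j\ge0$, are linearly dependent. So some monic $p$-polynomial $z_i$ in $a_i$ is central in $U(A)$. After taking $p$th powers, all the $z_i$ have the same degree $q$. Put
\[
M=U(A)/(z_2,\dots,z_m),\qquad z=z_1.
\]
We call $M$ a \emph{test module} for $\xi$. Let $M_j$ be the image of the elements of degree at most $j$.

\begin{lemma}\label{lem:test}
\begin{enumerate}
\item The elements $z^na_1^{\alpha_1}\cdots a_m^{\alpha_m}$, with $n\ge0$ and $0\le\alpha_i<q$, form a basis of $M$. Those with $qn+\sum\alpha_i\le j$ span $M_j$. In particular $M$ is free of rank $q^m$ over $k[z]$.
\item For $j\ge mq$ the space $\gr_jM=M_j/M_{j-1}$ has dimension $q^{m-1}$. If $f\in S(L)$ is homogeneous of degree $d$ and $f(\xi)\ne0$, then $f\colon\gr_jM\to\gr_{j+d}M$ is bijective for these $j$.
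\item Let $K$ be the kernel of $L_p\to M$. Then $M=U/UK$, and the powers $z^{p^j}$ span a central subalgebra of finite codimension in $L_p/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sigma(z_i)=a_i^q$, the products of monomials in the $z_i$ with the monomials $a_1^{\alpha_1}\cdots a_m^{\alpha_m}$, $\alpha_i<q$, form a basis of $U(A)$ compatible with the filtration. This proves (1), and shows that
\[
\gr M=S(A)/(a_2^q,\dots,a_m^q).
\]
The dimension in (2) follows. In this ring $a_1$ is not a zero divisor, and $f$ equals $f(\xi)a_1^d$ plus a nilpotent element. So multiplication by $f$ is injective, which proves (2).

The kernel of $U\to M$ is generated, as a left ideal, by the kernel of $L\to A$ and lifts of $z_2,\dots,z_m$ to $L_p$. These lie in $K$. Finally, $L_p/K$ is spanned by the images of the $a_i^{p^j}$, and hence by those with $p^j<q$ together with $z,z^p,z^{p^2},\dots$.
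\end{proof}

Suppose that $L\ne0$ is residually finite-dimensional and $0\ne f\in S(L)$. Then $f$ has non-zero image in $S(A)$ for some non-zero finite-dimensional quotient $A$. As $k$ is infinite, there is a test module with $f(\xi)\ne0$.

Both Theorem \ref{thm:main} and Theorem \ref{thm:fiber} rest on the following splitting.

\begin{prop}\label{prop:split}
Let $\Omega$ be a finitely generated $U$-module. There is a non-zero homogeneous $f\in S(L)$ such that, for every test module $M$ with $f(\xi)\ne0$, the module $\Omega\otimes M$ is the direct sum of a finitely generated module and a free module.
\end{prop}

\begin{proof}
Let $e_1,\dots,e_g$ generate $\Omega$, and write $\beta_0(\Omega)=g-s$. Apply Lemma \ref{lem:pivot} to the module of relations. We obtain $b\ne0$, of degree $d$ say, and relations
\begin{equation}\label{eq:relations}
be_i+\sum_{l\le s}E_{il}e_l+\sum_{l>s}B_{il}e_l=0\qquad(1\le i\le s),
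\end{equation}
with $\deg E_{il}<d$ and $\deg B_{il}\le d$. Take $f=\sigma(b)$, and let $M$ be a test module with $f(\xi)\ne0$.

Let $Y_j\subset\Omega\otimes M$ be the submodule generated by the spaces $e_l\otimes M_j$. These submodules are finitely generated, and their union is $\Omega\otimes M$ by \eqref{eq:twist}. Put $h=(g-s)q^{m-1}$ and $j_0=mq+d$.

We claim that $Y_j/Y_{j-1}$ is generated by $h$ elements for $j>j_0$. Let $w\in M_{j-d}$. By \eqref{eq:twist}, if $\deg u\le d$ then
\[
ue_l\otimes w\equiv e_l\otimes u^*w\pmod{Y_{j-1}},
\]
and the right side lies in $Y_{j-1}$ if $\deg u<d$. Tensoring \eqref{eq:relations} with $w$ thus gives
\[
e_i\otimes b^*w\in Y_{j-1}+\sum_{l>s}e_l\otimes M_j\qquad(1\le i\le s).
\]
By Lemma \ref{lem:test}(2), the elements $b^*w$ span $M_j$ modulo $M_{j-1}$. So only the generators with $l>s$ are needed, and each such $l$ contributes $q^{m-1}$ of them. This proves the claim.

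Since $U$ embeds in $D$, a proper quotient of $U^h$ has $\beta_0\le h-1$. Let $\nu(j)$ count the indices $i$ with $j_0<i\le j$ for which $Y_i/Y_{i-1}$ is not free of rank $h$. Then
\begin{equation}\label{eq:upper}
\beta_0(Y_j)\le\beta_0(Y_{j_0})+h(j-j_0)-\nu(j).
\end{equation}

For a lower bound let $V_n=M/z^nM$, which has dimension $nq^m$, and take $j=(n+m)q$. By Lemma \ref{lem:test}(1), $M_j$ maps onto $V_n$, so $Y_j$ maps onto $\Omega\otimes V_n$. Corollary \ref{cor:rank} gives
\[
\beta_0(Y_j)\ge(g-s)nq^m=h(j-mq).
\]
Comparison with \eqref{eq:upper} shows that $\nu$ is bounded. Hence there is $j_1$ such that $Y_j/Y_{j-1}$ is free for all $j>j_1$. All these extensions split, so $\Omega\otimes M$ is the direct sum of $Y_{j_1}$ and a free module.
\end{proof}

\begin{theorem}\label{thm:main}
Let $L$ be a finitely generated, residually finite-dimensional Lie algebra over an infinite field of characteristic $p>0$. If $\bb_2(L)>0$, then $U(L)$ is incoherent, and $L_p$ has a finitely generated restricted subalgebra which is not of type $\FP_2$.
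\end{theorem}

\begin{proof}
It suffices to find the subalgebra $K_0$, since $U/UK_0$ is then of type $\FP_1$ but not $\FP_2$. If $L$ is not of type $\FP_2$, take $K_0=L_p$.

Otherwise apply Proposition \ref{prop:split} to the augmentation ideal $\Omega$ of $U$. We obtain a test module $M=U/UK$ with $\Omega\otimes M=Y\oplus P$, where $Y$ is finitely generated and $P$ is free. The exact sequence
\[
0\to Y\oplus P\to U\otimes M\to M\to0
\]
gives $\Tor_1^U(D,Y)\cong\Tor_2^U(D,M)$. This space has infinite dimension by Lemma \ref{lem:cyclic}.

Choose a finitely generated free summand $Q$ of $U\otimes M$ containing $Y$. The module $M'=Q/Y$ is finitely presented, and the natural map $M'\to M$ induces an isomorphism on $\Tor_2^U(D,-)$. Now $M$ is the direct limit of the modules $U/UK_0$, as $K_0$ runs over the finitely generated restricted subalgebras of $K$. So $M'\to M$ factors through one of them. For this $K_0$ we have $\beta_2(U/UK_0)=\infty$, and therefore $K_0$ is not of type $\FP_2$.
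\end{proof}

\begin{cor}\label{cor:two}
Let $L$ be a finitely generated, residually finite-dimensional Lie algebra of cohomological dimension at most $2$ over an infinite field of characteristic $p>0$. The following are equivalent: $\bb_2(L)=0$; the ring $U(L)$ is coherent; every finitely generated restricted subalgebra of $L_p$ is of type $\FP_2$.
\end{cor}

\begin{proof}
The first condition implies the second by Proposition \ref{prop:coherent}. The second implies the third on considering the modules $U/UK_0$. Theorem \ref{thm:main} closes the cycle.
\end{proof}

For example, let $L$ be positively graded of cohomological dimension $2$, with a finite minimal presentation having $g$ generators and $r\ge g$ relations. Then $L$ is residually finite-dimensional and $\bb_2(L)\ge1-g+r>0$. So $L_p$ and $U(L)$ are incoherent.

\section{Fibering of $p$-envelopes and poly-free Lie algebras}\label{sec:fiber}

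The free restricted Lie algebra on one generator $z$ has basis $z,z^p,z^{p^2},\dots$. It takes the place of the infinite cyclic group.

\begin{definition}
We say that $L_p$ \emph{virtually $\FP_n$-fibers} if it has a restricted ideal $K$ of type $\FP_n$ such that $L_p/K$ contains a central subalgebra of finite codimension which is free restricted on one generator.
\end{definition}

\begin{theorem}\label{thm:fiber}
Let $L\ne0$ be a residually finite-dimensional Lie algebra of type $\FP_n$ over an infinite field of characteristic $p>0$. Then $L_p$ virtually $\FP_n$-fibers if and only if $\bb_i(L)=0$ for all $i\le n$.
\end{theorem}

\begin{proof}
Let $K$ be as in the definition. By the restricted PBW theorem, $U/UK$ is free of finite rank over $k[z]$, where $z$ is the central generator. Its numbers $\beta_i$ are finite for $i\le n$, so Lemma \ref{lem:cyclic} gives the vanishing.

For the converse, let $C$ be a free resolution of $k$ which is finitely generated in degrees at most $n$. The images $\Omega_i$ of $C_i\to C_{i-1}$ are finitely generated for $1\le i\le n$. Choose a test module $M=U/UK$ for the product of the polynomials which Proposition \ref{prop:split} attaches to them. By Lemma \ref{lem:test}(3) it is enough to prove that $M$ is of type $\FP_n$.

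The module $M$ is cyclic. Suppose that it is of type $\FP_{i-1}$, where $1\le i\le n$, and take an exact sequence
\[
0\to Z\to P_{i-1}\to\dots\to P_0\to M\to0
\]
with the $P_j$ finitely generated and free. Compare it with the resolution $C\otimes M$. By Schanuel's lemma, $Z$ and $\Omega_i\otimes M$ become isomorphic after adding free modules. So $Z$ is a summand of the sum of a finitely generated module and a free module. Also
\[
\beta_0(Z)\le\beta_i(M)+\rk P_{i-1},
\]
which is finite by Lemma \ref{lem:cyclic}. Lemma \ref{lem:summand} shows that $Z$ is finitely generated, so $M$ is of type $\FP_i$.
\end{proof}

To apply this to iterated extensions we need the following.

\begin{lemma}\label{lem:extension}
Let $L=H\rtimes F$, where $F$ is free of finite rank $r\ge1$, and $H$ is residually finite-dimensional and of type $\FP_\infty$. Then $L$ has both properties, and $\bb_i(L)=(r-1)\bb_{i-1}(H)$ for $i\ge1$.
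\end{lemma}

\begin{proof}
Let $t$ belong to a basis of $F$ and put $L_1=H+kt$. The $U(L_1)$-module $U(L_1)\otimes_{U(H)}k=k[t]$ is of type $\FP_\infty$, and $k$ is the cokernel of its injective endomorphism $t$. So $L_1$ is of type $\FP_\infty$, and all its $L^2$-Betti numbers vanish by Lemma \ref{lem:cyclic}. Since $U(F)$ is a free associative algebra, there is an exact sequence
\begin{equation}\label{eq:tree}
0\to(U\otimes_{U(H)}k)^{r-1}\to U\otimes_{U(L_1)}k\to k\to0.
\end{equation}
Hence $L$ is of type $\FP_\infty$, and the formula follows from Corollary \ref{cor:rank}(2).

Now let $A=H/J$ be finite-dimensional. Homomorphisms $H\to A\otimes R$, for commutative $k$-algebras $R$, are represented by a finitely generated commutative algebra $\mathcal O$ with a universal homomorphism $\eta\colon H\to A\otimes\mathcal O$. The universal property over the dual numbers associates to each derivation $\delta$ of $H$ a derivation $\tilde\delta$ of $\mathcal O$ with $\eta\delta=(1\otimes\tilde\delta)\eta$.

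Let $\mathfrak m\subset\mathcal O$ be the maximal ideal corresponding to $H\to A$. The ideal $\mathfrak j$ generated by the $p$th powers of elements of $\mathfrak m$ has finite codimension and is stable under derivations. So the kernel $J'$ of $H\to A\otimes\mathcal O/\mathfrak j$ has finite codimension, lies in $J$, and is stable under $\Der(H)$. The resulting maps $L\to(H/J')\rtimes\Der(H/J')$ detect every non-zero element of $H$. The nilpotent quotients of $F$ detect all other non-zero elements of $L$.
\end{proof}

\begin{cor}\label{cor:poly}
Over an infinite field of characteristic $p>0$, suppose that $L$ has a subideal series of length $n$ with finitely generated non-abelian free factors. For $2\le i\le n$, $L_p$ has a restricted subalgebra of type $\FP_{i-1}$ but not $\FP_i$.
\end{cor}

\begin{proof}
Replacing $L$ by a term of the series, we may take $i=n$. Extensions with free quotient split. By Lemma \ref{lem:extension}, $L$ is residually finite-dimensional and of type $\FP_\infty$, and its only non-zero $L^2$-Betti number is in degree $n$. By Theorem \ref{thm:fiber}, $L_p$ virtually fibers with a kernel of type $\FP_{n-1}$, and this kernel cannot be of type $\FP_n$.
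\end{proof}

\section{Free-by-free Lie algebras over any field}\label{sec:free}

The field $k$ is again arbitrary. The next lemma is a module version of the gluing argument which Kropholler and Walsh \cite{KW} use for groups. A version for ideals of Lie algebras appears in \cite{Ko}.

\begin{lemma}\label{lem:glue}
Let $L=H\rtimes F$ with $F$ free on $s,t$, and put $L_1=H+ks$. Let $M$ be a $U$-module which is finitely presented over $U(L_1)$, and finitely generated but not finitely presented over $U(H)$. Then $M$ is of type $\FP_1$ but not $\FP_2$ over $U$.
\end{lemma}

\begin{proof}
The sequence \eqref{eq:tree} is exact over any field. Tensoring it with $M$ gives
\[
0\to U\otimes_{U(H)}M\to U\otimes_{U(L_1)}M\to M\to0.
\]
The middle term is finitely presented and the left term is finitely generated, so $M$ is finitely presented. If $M$ were of type $\FP_2$, the left term would be finitely presented, contrary to the hypothesis on $H$.
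\end{proof}

Let $N$ be an ideal of codimension one in a finitely generated Lie algebra $H$. Choose generators $y,x_1,\dots,x_d$ of $H$ with $x_i\in N$, and put $x_{i,n}=(\operatorname{ad}y)^nx_i$. Let $N_j$ be the subalgebra generated by the $x_{i,n}$ with $n\le j$. Then $[y,N_j]\subset N_{j+1}$ and $N=\bigcup N_j$. If $H$ is free on these generators, the $x_{i,n}$ freely generate $N$ by Lazard elimination. So the next theorem applies to all the algebras in Conjecture \ref{conj}.

\begin{theorem}\label{thm:free}
Let $L=H\rtimes F$, where $F$ is non-abelian free, and $H$ is finitely generated and has an ideal of codimension one which is not finitely generated. Then $U(L)$ is incoherent. In characteristic $p>0$, so is $L_p$.
\end{theorem}

\begin{proof}
Call the ideal $N$. The kernel of the action of $F$ on $H/[H,H]$ has finite codimension, so it contains linearly independent elements $s,t$. By the Shirshov--Witt theorem they generate a free subalgebra of rank two. We may replace $F$ by this subalgebra.

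Choose $c$ such that $[s,y]$ and all $[s,x_i]$ lie in $N_c$. The identity
\begin{equation}\label{eq:leibniz}
[s,x_{i,n+1}]=[[s,y],x_{i,n}]+[y,[s,x_{i,n}]]
\end{equation}
shows by induction that $[s,x_{i,n}]\in N_{n+c}$. Fix $e>c$. There is a homomorphism $U\to k[y]$ which kills $N$ and $t$, fixes $y$, and sends $s$ to $y^e$. It makes $M=k[y]$ a $U$-module. Over $U(H)$ this module is $U(H)/U(H)N$, which is cyclic and not finitely presented.

Put $L_1=H+ks$ and $w=s-y^e$. The kernel of $U(L_1)\to M$ is the left ideal generated by $N$ and $w$. We show that it equals the left ideal $J$ generated by $w$ and the $x_{i,n}$ with $n<e$. A left ideal is closed under commutators, so $N_{e-1}\subset J$. Suppose that $N_{n+e-1}\subset J$. Then $J$ contains
\[
[w,x_{i,n}]=[s,x_{i,n}]+\sum_{j=1}^e(-1)^j\binom ej y^{e-j}x_{i,n+j}.
\]
It also contains $[s,x_{i,n}]$ and the terms with $j<e$. So $x_{i,n+e}\in J$ for all $i$, and $N_{n+e}\subset J$. Thus $M$ is finitely presented over $U(L_1)$, and Lemma \ref{lem:glue} shows that $U$ is incoherent.

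In characteristic $p$, take $e$ to be a power of $p$. Then $L_p$ maps onto the free restricted Lie algebra on $y$, whose restricted enveloping algebra is $M$. If $K$ is the kernel, then $M=U/UK$. So $K$ is finitely generated and not of type $\FP_2$.
\end{proof}

When the action of $s$ has a non-degenerate leading term, the power of $y$ is not needed, and the subalgebra we find lies in $L$ itself.

Let $H$ be free on $y,x_1,\dots,x_d$, with $d\ge1$. Let $s\in F$ be such that $[s,x_i]\in N$ for all $i$, and such that $[s,y]$ and the $[s,x_i]$ are Lie polynomials of degree at most $c+1$, where $c\ge1$. As $x_{j,n}$ is homogeneous of degree $n+1$, there are scalars $a_{ij}$ with
\[
[s,x_i]\in\sum_ja_{ij}x_{j,c}+N_{c-1}.
\]

\begin{theorem}\label{thm:generic}
Let $L=H\rtimes F$ with $F$ non-abelian free, and let $H$ and $s$ be as above. If the matrix $(a_{ij})$ is invertible, then $L$ is incoherent.
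\end{theorem}

\begin{proof}
Since $[s,y]\in ky+N_c$, induction using \eqref{eq:leibniz} gives
\[
[s,x_{i,n}]\in\sum_ja_{ij}x_{j,n+c}+N_{n+c-1}.
\]
So $N+ks$ is a subalgebra. Inverting $(a_{ij})$ shows that the subalgebra generated by $s$ and $N_{n+c-1}$ contains $N_{n+c}$. Hence $N+ks$ is generated by $s$ and $N_{c-1}$.

Choose $t\in F$, linearly independent of $s$, which acts trivially on $H/[H,H]$. Replace $F$ by the free subalgebra on $s,t$. Then $K=N\rtimes F$ has codimension one in $L$. The module $M=U/UK$ restricts to $U(L_1)/U(L_1)(N+ks)$ over $L_1=H+ks$, and to $U(H)/U(H)N$ over $H$. By Lemma \ref{lem:glue}, $K$ is finitely generated and not of type $\FP_2$.
\end{proof}

Over an algebraically closed field, the linear part of any derivation of $H$ has an invariant hyperplane. So the condition $[s,x_i]\in N$ holds after a linear change of basis. For each linear part, invertibility of $(a_{ij})$ is a non-empty open condition on the component of degree $c+1$. Conjecture \ref{conj} therefore holds for a Zariski dense set of actions of degree at most $c+1$.

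The actions left open include those in which every element of $F$ maps $H$ into its second derived subalgebra. For these the matrix $(a_{ij})$ is always zero. To settle them along the present lines, one would need to replace the element $s-y^e$ of Theorem \ref{thm:free} by finitely many elements of $L$.

\begin{thebibliography}{10}

\bibitem{Co} P. M. Cohn, On the embedding of rings in skew fields, \emph{Proc. London Math. Soc. (3)} 11 (1961), 511--530. See also \emph{Skew Fields}, Cambridge University Press, 1995, Section 2.6.

\bibitem{Fi} S. P. Fisher, Improved algebraic fibrings, \emph{Compos. Math.} 160 (2024).

\bibitem{FLS} S. P. Fisher, M. Linton and P. S\'anchez-Peralta, Coherent RFRS groups, arXiv:2603.16763.

\bibitem{Ja} N. Jacobson, \emph{Lie Algebras}, Interscience, 1962.

\bibitem{JL} A. Jaikin-Zapirain and M. Linton, On the coherence of one-relator groups and their group algebras, \emph{Ann. of Math. (2)} 201 (2025).

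\bibitem{Ki} D. Kielak, Residually finite rationally solvable groups and virtual fibring, \emph{J. Amer. Math. Soc.} 33 (2020), 451--486.

\bibitem{Ko} D. H. Kochloukova, Lie algebras and coherence, arXiv:2607.04539.

\bibitem{KV} D. H. Kochloukova and S. Vidussi, Higher dimensional algebraic fiberings of group extensions, arXiv:2205.05246.

\bibitem{KW} R. Kropholler and G. Walsh, Incoherence and fibering of many free-by-free groups, \emph{Ann. Inst. Fourier} 72 (2022).

\bibitem{Li} A. I. Lichtman, Valuation methods in division rings, \emph{J. Algebra} 177 (1995), 870--898.

\end{thebibliography}

\end{document}
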